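\documentclass[leqno]{amsart}
\usepackage{amssymb,url}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newcommand{\para}[1]{\medskip\refstepcounter{equation}\noindent\textbf{\theequation. #1.}\ }

\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\an}{\mathrm{an}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Div}{div}

\title{Faithful tropicalization of curves by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baker, Payne, and Rabinoff that each
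finite subgraph of a nonarchimedean analytic curve is carried isometrically
into all sufficiently large tropicalizations. Beyond the definition of the
metric, the proof needs only Newton polygons, Cramer's rule, and Riemann's
inequality. As an application, we show that any line bundle of degree at least
$2g+1$ faithfully tropicalizes every skeleton. This bound is sharp in every
genus, which answers a question of Kawaguchi and Yamaki.
\end{abstract}

\maketitle

\section{Introduction}

The work of Baker, Payne, and Rabinoff \cite{BPR16} compares two metrics
attached to a curve over a nonarchimedean field. One lives on the Berkovich
analytification and is measured by moduli of annuli. The other lives on a
tropicalization and is measured by lattice length. A given tropicalization may
contract, stretch, or fold a subgraph of the analytic curve, but their main
theorem says that all of these defects disappear once there are enough
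coordinates. In this paper we deduce that theorem from the fact that a rational
function of degree $d$ takes no value more than $d$ times.

\medskip

Fix a complete, algebraically closed nonarchimedean field $K$, with nontrivial
valuation $\val$. Let $X$ be a connected nonsingular curve over $K$, let
$\hat X$ be its smooth completion, and let $g$ be the genus of $\hat X$. We
write $\HH_\circ(X^\an)$ for the set of points of types $2$ and $3$. By a
\emph{toric embedding} we mean a closed immersion $\iota\colon X\to Y$ into a
quasiprojective toric variety whose image meets the dense torus $\T$. A second
toric embedding $\iota'$ \emph{dominates} $\iota$ if $\iota=\psi\circ\iota'$ for
an equivariant morphism $\psi$. Call $\iota$ \emph{faithful on $\Gamma$} if
tropicalization maps $\Gamma$ homeomorphically and isometrically onto its image
in $\Trop(X\cap\T)$. As in \cite{BPR16}, both $\Gamma$ and its image carry their
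shortest-path metrics.

\begin{thm}[Baker--Payne--Rabinoff]\label{thm:main}
Let $\Gamma$ be a finite embedded subgraph of $\HH_\circ(X^\an)$, or an entire
skeleton, possibly with infinite rays.
\begin{enumerate}
\item There is a toric embedding that is faithful on $\Gamma$. In fact, every
toric embedding is dominated by one that is faithful on $\Gamma$.
\item If $\iota$ is faithful on $\Gamma$, then so is every toric embedding that
dominates $\iota$.
\end{enumerate}
\end{thm}

\noindent
This is \cite[Theorem~1.1]{BPR16}, together with its extension to unbounded
skeleta in \S5 of that paper.

The idea of the proof is as follows. Take an effective divisor $D$ of degree
$d\geq 2g+1$. Along each small segment of a skeleton, the functions in $L(D)$
have at least $d-g+1$ different slopes, and finitely many functions realize
these slopes everywhere. Use them as coordinates. Along each segment, the ratio
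$\varphi$ of some two coordinates then has slope at least $d-g>d/2$ with respect
to lattice length. If the segment were stretched, or if another segment were
laid on top of it, then $\varphi$ would take some value more than $d$ times. So
the only possible defect is a finite number of crossings, and one more function
removes each of them.

With a little more work, one sees that there are no crossings to remove. This
gives the following result, which is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:sharp}
Let $\Sigma$ be a skeleton and let $L$ be a line bundle on $\hat X$ of degree at
least $2g+1$. There are nonzero sections $s_0,\dots,s_N$ of $L$ such that
\[
\bigl(-\log|s_1/s_0|,\dots,-\log|s_N/s_0|\bigr)\colon\ \Sigma\to\RR^N
\]
is a homeomorphism and an isometry onto its image. For every $g$, the statement
becomes false if $2g+1$ is replaced by $2g$.
\end{thm}

\noindent
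Kawaguchi and Yamaki proved this for $g\leq 1$, and with the bound $3g-1$ for
$g\geq2$. They asked for the optimal bound
\cite[Theorem~1.2 and Question~1.4]{KY21}.

\medskip

Several proofs of the existence of faithful tropicalizations are known. The
original one lifts functions from the special fiber of a semistable formal
model by a theorem of Bosch and L\"utkebohmert, and also uses the Slope Formula
and two theorems of Fresnel and Matignon. Gubler, Rabinoff, and Werner
\cite{GRW16} treat all dimensions, using local equations for the strata of a
strictly semistable algebraic model and then a second construction to separate
the strata. Baker and Rabinoff \cite{BR15} show that three coordinates suffice,
by lifting tropical rational functions with the help of the uniformization of
the Jacobian. Amini, Kawaguchi, and Song \cite{AKS25} argue from a lifting
theorem in all dimensions, over a discretely valued field. The proof in
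\cite{KY21} rests on vanishing theorems for line bundles on carefully chosen
models. Each of these builds functions with prescribed behavior on the
skeleton. The proof below uses no model, no residue curve, and no lifting or
approximation theorem, and a single inequality excludes both stretching and
folding. Semistable reduction enters only through the definition of the metric.
We do not recover the higher-dimensional results or the bound of three
coordinates.

Several ingredients have precedents. The inequality $2(d-g)>d$ is how Amini
\cite{Ami13} proves that divisors of degree $2g+1$ on a metric graph are very
ample; see also \cite{HMY12}. That a linear series of rank $r$ has $r+1$ slopes
in each tangent direction, and that its tropicalization is finitely generated,
is known from the work of Farkas, Jensen, and Payne \cite[\S6]{FJP}; see also
\cite[Appendix~A]{CDI}. Lemma~\ref{lem:bases} is a version of these facts,
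which we prove directly by the exchange argument familiar from valuated
matroids \cite{DW92}. Separating finitely many leftover pairs of points by
extra functions is also the last step in \cite{BPR16}. What we believe to be new
is the count in Proposition~\ref{prop:count}, and Theorem~\ref{thm:sharp} for
$g\geq3$.

\section{Basic notions and an example}

The value group $G=\val(K^\times)$ is divisible and dense in $\RR$. The points
of $\HH_\circ(X^\an)$ are distinct absolute values on $K(X)$ extending that of
$K$. For $f\in K(X)^\times$ we put $v_f(x)=-\log|f(x)|$.

\para{Skeleta}\label{par:skeleta}
We recall the definitions from \cite[\S\S2, 3, and 5]{BPR13}. A \emph{skeleton}
$\Sigma$ comes with a finite set $V$ of type-$2$ points and finitely many
disjoint open subsets $A$ of $\hat X^\an\setminus V$. Each $A$ is identified by
a parameter $t$ with the annulus $\{\val t\in I\}$, where $I=(0,\ell)$ and
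$\ell\in G\cup\{\infty\}$. For $s\in I$, there is a point $\sigma(s)\in A$ at
which a convergent Laurent series $f=\sum a_jt^j$ has
\begin{equation}\label{eq:gauss}
v_f(\sigma(s))=\min_{j\in\ZZ}\,(\val a_j+js).
\end{equation}
It has type $2$ exactly when $s\in G$. The skeleton is a connected graph with
vertex set $V$ and open edges $\sigma(I)$, and the metric is defined by taking
$s$ as arc length. Every finite embedded subgraph of $\HH_\circ(X^\an)$ lies in
a skeleton \cite[Corollary~5.10]{BPR13}.

A \emph{segment} of $\Sigma$ is a set $\sigma(J)$, where $J\subset I$ is a
nonempty open interval. A \emph{subdivision} of $\Sigma$ is a finite set
$P\subset\Sigma$ of type-$2$ points that contains $V$. Its \emph{edges} are the
components of $\Sigma\setminus P$; they are segments.

\para{Newton polygons}\label{par:newton}
The \emph{circle over $\sigma(s)$} is the set of $K$-points of $A$ with
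$\val t=s$. Circles over different points of $\Sigma\setminus V$ are disjoint.
We use the classical theorem on Newton polygons of Laurent series in the
following form (see, e.g., \cite[Proposition~2.10(1)]{BPR13}):

\smallskip
\emph{For $f\in K(X)^\times$, the function $s\mapsto v_f(\sigma(s))$ is
continuous and piecewise affine with integer slopes. The drop in its slope at
$s$ is the number of zeros minus the number of poles of $f$ on the circle over
$\sigma(s)$, counted with multiplicity.}
\smallskip

\noindent
In particular, $v_f$ is affine on the edges of some subdivision.

\para{Faithful sets of functions}\label{par:faithful}
For a finite set $F\subset K(X)^\times$, let
\[
\Phi_F=(v_f)_{f\in F}\colon\ \Sigma\to\RR^F.
\]
This map is continuous, and it is affine on the edges of some subdivision. We
call its derivative on such an edge its \emph{velocity}. The velocity is $mu$
with $m\in\ZZ_{\geq0}$ and $u\in\ZZ^F$ primitive, and $\Phi_F$ multiplies length
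by $m$ when the target is measured by lattice length. Hence $\Phi_F$ maps a
closed connected subgraph $\Gamma\subset\Sigma$ homeomorphically and
isometrically onto its image if and only if
\begin{equation}\label{eq:faithful}
\Phi_F\text{ is injective on $\Gamma$, and its velocities along $\Gamma$ are
primitive.}
\end{equation}
(Under this condition $\Phi_F|_\Gamma$ is a closed map, because $\Gamma$ is a
finite union of closed intervals and rays on which $\Phi_F$ is affine and
injective.) We then say that $F$ is \emph{faithful on $\Gamma$}. A toric
embedding $\iota$ is faithful on $\Gamma$ exactly when $F_\iota$ is, where
$F_\iota$ is the pullback of a basis of characters of $\T$.

Suppose that every element of $F$ is a constant times a Laurent monomial in the
elements of $F'$; for instance, suppose that $F\subset F'$. Then
$\Phi_F=\lambda\circ\Phi_{F'}$, where $\lambda$ is affine with integral linear
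part. An integer vector with primitive image is primitive, so
\begin{equation}\label{eq:enlarge}
\text{each of the two conditions in \eqref{eq:faithful} passes from $F$ to $F'$.}
\end{equation}

\begin{eg}
Over the completed field of complex Puiseux series in $q$, consider
$y^2=x^3+x^2+q^4$. The coordinates $x,y$ fold the loop in this curve onto an
interval \cite[\S2]{BPR16}. Put $t=y-x\sqrt{1+x}$ and $t'=y+x\sqrt{1+x}$. The
region $|x|,|y|<1$ is the annulus $tt'=q^4$ with $I=(0,4)$, and on its skeleton
\[
v_x=\min(s,4-s),\qquad v_{y-x}=\min(s,8-2s),\qquad v_{y+x}=\min(2s,4-s).
\]
The basis $1,\,y-x,\,y+x$ of $L(3\infty)$ therefore has three distinct slopes on
each third of the loop. It maps the loop isometrically onto a triangle whose
sides have lattice length $4/3$. Lemma~\ref{lem:bases} finds such bases in
general.
\end{eg}

\section{Faithful tropicalization}\label{sec:proof}

\para{The setup}\label{par:setup}
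Fix a skeleton $\Sigma$ and an effective divisor $D$ on $\hat X$ of degree
$d\geq2g+1$. Let $W=L(D)$ and $n=\dim W$. Riemann's inequality $n\geq d+1-g$
gives
\begin{equation}\label{eq:riemann}
2(n-1)>d.
\end{equation}
For nonzero $f,h\in W$, the divisor of $f/h$ is the difference of the effective
divisors $\Div f+D$ and $\Div h+D$. Thus $\deg(f/h)\leq d$, and taking $h=1$
gives $\deg f\leq d$.

We begin with two lemmas.

\begin{lem}\label{lem:degree}
Let $\varphi\in K(X)^\times$, and let $e_1,\dots,e_r$ be disjoint segments on
which $v_\varphi$ is affine, with nonzero slopes $m_1,\dots,m_r$. If the
intervals $v_\varphi(e_i)$ have a common point, then
$|m_1|+\dots+|m_r|\leq\deg\varphi$.
\end{lem}

\begin{proof}
The intervals are open and $G$ is dense, so they all contain $\val c$ for some
$c\in K^\times$. Let $x_i\in e_i$ be the point where $v_\varphi=\val c$. On
$e_i$ we have $v_{\varphi-c}=\min(v_\varphi,\val c)$, by the ultrametric
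inequality away from $x_i$ and by continuity at $x_i$. The slope of this
function drops by $|m_i|$ at $x_i$. By \eqref{par:newton}, the function
$\varphi-c$ has at least $|m_i|$ zeros on the circle over $x_i$. These circles
are disjoint, and $\varphi-c$ has $\deg\varphi$ zeros in all.
\end{proof}

\begin{lem}\label{lem:bases}
There is a subdivision of $\Sigma$ such that, for each edge $e$, the space $W$
has a basis $B_e$ for which the functions $v_f$, $f\in B_e$, are affine on $e$
with $n$ distinct slopes.
\end{lem}

\begin{proof}
First cut the annuli of $\Sigma$ along the circles that meet $D$. It suffices to
treat one of the resulting annuli $\{\val t\in I\}$. There every $f\in W$ has a
Laurent expansion $\sum a_j(f)\,t^j$, and the $a_j$ are linear forms on $W$.

Let $f\neq0$. By Lemma~\ref{lem:degree} with $r=1$, all slopes of $v_f$ lie in
$[-d,d]$. A term that attains the minimum in \eqref{eq:gauss} at $s$ defines a
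line touching the graph of $v_f$ from above, so its index $j$ lies between the
two one-sided slopes at $s$. Therefore
\begin{equation}\label{eq:truncate}
v_f(\sigma(s))=\min_{|j|\leq d}\,(\val a_j(f)+js)\qquad\text{for all }s\in I.
\end{equation}
In particular, the forms $a_{-d},\dots,a_d$ have no common zero other than $0$,
so they span $W^*$.

For each $n$-element set $S\subset\{-d,\dots,d\}$, let $\Delta_S$ be the
determinant of $(a_j)_{j\in S}$ in a fixed basis of $W^*$, and put
\[
\ell_S(s)=\val\Delta_S+s\sum_{j\in S}j.
\]
There are finitely many $S$, and some $\Delta_S$ is nonzero. Cutting $I$ at
finitely many points of $G$, we may assume that a single $\ell_S$ is minimal
throughout $I$. Then $(a_j)_{j\in S}$ is a basis of $W^*$. Let $(f_j)_{j\in S}$
be the dual basis of $W$. For $j\in S$ and $i\notin S$ with $|i|\leq d$,
Cramer's rule gives $a_i(f_j)=\pm\Delta_{S'}/\Delta_S$, where $S'$ is obtained
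from $S$ by replacing $j$ with $i$. Hence
\[
\val a_i(f_j)+is-js=\ell_{S'}(s)-\ell_S(s)\geq0.
\]
Since $a_j(f_j)=1$ and $a_i(f_j)=0$ for the other $i\in S$, equation
\eqref{eq:truncate} becomes $v_{f_j}(\sigma(s))=js$.
\end{proof}

Let $F\subset W$ be the union of $\{1\}$ and the finitely many bases $B_e$, and
write $\Phi=\Phi_F$. Refine the subdivision so that $\Phi$ is affine on every
edge. Each new edge keeps the basis of the edge that contains it.

\begin{prop}\label{prop:count}
The velocity of $\Phi$ on every edge is primitive, and the images of two
different edges have at most one point in common.
\end{prop}

\begin{proof}
On an edge $e$, the $n\geq2$ coordinates of the velocity indexed by $B_e$ are
distinct. So the velocity is $m_eu_e$ with $m_e\geq1$ and $u_e$ primitive, and
the coordinates of $u_e$ indexed by $B_e$ are $n$ distinct integers. Fix $e$,
and choose $f,h\in B_e$ whose coordinates in $u_e$ differ by $\mu\geq n-1$. Put
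$\varphi=f/h$. By \eqref{eq:riemann},
\[
\deg\varphi\leq d<2\mu.
\]
The function $v_\varphi=v_f-v_h$ is a difference of two coordinates of $\Phi$,
and it has slope $\pm\mu m_e$ on $e$. Lemma~\ref{lem:degree} gives
$\mu m_e\leq\deg\varphi$, so $m_e=1$.

Now suppose that $\Phi(e)$ and $\Phi(e')$ share two points, for an edge
$e'\neq e$. Then $u_{e'}=\pm u_e$, so $v_\varphi$ has slope $\pm\mu m_{e'}$ on
$e'$, and $v_\varphi(e')$ meets $v_\varphi(e)$. Lemma~\ref{lem:degree} gives
$2\mu\leq\deg\varphi$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a skeleton $\Sigma\supset\Gamma$, and take $D$ and $F$ as above. By
Proposition~\ref{prop:count}, the map $\Phi$ is injective on each edge, and
there are only finitely many pairs $x\neq y$ in $\Sigma$ with $\Phi(x)=\Phi(y)$.
For each such pair, $x$ and $y$ are different absolute values on $K(X)$, so some
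$f\in K(X)^\times$ has $v_f(x)\neq v_f(y)$. Adjoin these functions to $F$ to
obtain a finite set $F'$. Then $\Phi_{F'}$ is injective, and its velocities are
primitive by \eqref{eq:enlarge}. Thus $F'$ is faithful on $\Sigma$, and hence on
$\Gamma$.

Toric embeddings exist: $X$ is projective or affine, so it is closed in a
projective or affine space, and we may discard any coordinate that vanishes on
it. Let $\iota\colon X\to Y$ be any toric embedding. Since $X$ is nonsingular,
each $f\in F'$ is a morphism $X\to\PP^1$. The map
\[
\iota'=\bigl(\iota,(f)_{f\in F'}\bigr)\colon\ X\to Y\times(\PP^1)^{F'}
\]
is a toric embedding that dominates $\iota$. We may take $F_{\iota'}\supset F'$,
so $\iota'$ is faithful on $\Gamma$ by \eqref{eq:enlarge}. This proves (1).

For (2), suppose that $\iota=\psi\circ\iota'$ with $\psi$ equivariant. Since
$\psi$ sends some point of the dense torus $\T'$ into $\T$, it restricts to a
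translate of a homomorphism $\T'\to\T$. So every element of $F_\iota$ is a
constant times a Laurent monomial in $F_{\iota'}$, and \eqref{eq:enlarge}
applies again.
\end{proof}

\section{Line bundles of degree $2g+1$}

We conclude by showing that the extra functions in the last proof are never
needed. Here we use one further classical fact, the \emph{fundamental
inequality} \cite[Ch.~VI, \S8.3, Theorem~1]{Bou}: in a finite field extension,
the residue degrees of the distinct extensions of a valuation add up to at most
the degree of the field extension. We also use that the residue field of a
type-$2$ point $x$ is the function field of a smooth projective curve $C_x$ over
the residue field $k$ of $K$, and that the value group of $x$ is $G$.

\begin{prop}\label{prop:injective}
The map $\Phi$ of Proposition~\ref{prop:count} is injective on $\Sigma$.
\end{prop}

\begin{proof}
Suppose that $\Phi(x)=\Phi(y)$ with $x\neq y$.

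\emph{The points $x$ and $y$ have type $2$.} On an edge $e$ we have
$\Phi(\sigma(s))\equiv su_e$ modulo $G^F$, by \eqref{eq:gauss}. So a point of
$\Sigma$ has type $2$ exactly when its image lies in $G^F$. If
$\Phi(x)\notin G^F$, then $x$ and $y$ lie on different edges $e$ and $e'$, and
$su_e\equiv s'u_{e'}\not\equiv0$ for their parameters $s$ and $s'$. Since
$\RR/G$ is a $\QQ$-vector space, $u_e$ and $u_{e'}$ are parallel. Parallel open
segments that meet must overlap, contrary to Proposition~\ref{prop:count}.

\emph{The points $x$ and $y$ agree on $W$.} Choose an edge $e$ whose closure
contains $x$, and let $B_e=(f_j)_{j\in S}$ be as in the proof of
Lemma~\ref{lem:bases}. If $f=\sum c_jf_j$ is nonzero, then $c_j=a_j(f)$, so
\eqref{eq:gauss} and the ultrametric inequality give
\begin{equation}\label{eq:orthogonal}
v_f=\min_{j\in S}\,(\val c_j+v_{f_j})
\end{equation}
on $e$. By continuity this holds at $x$. Since $v_{f_j}(x)=v_{f_j}(y)$ for all
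$j$, the ultrametric inequality at $y$ gives $v_f(y)\geq v_f(x)$. By symmetry,
equality holds.

\emph{The count.} Let $\widetilde W$ be the quotient of
$\{f\in W:|f(x)|\leq1\}$ by $\{f\in W:|f(x)|<1\}$. It has dimension $n$ over
$k$, by \eqref{eq:orthogonal}. It embeds in both $k(C_x)$ and $k(C_y)$, and so
defines a base point free linear series of rank $n-1$ on each of the two curves.
Each of these series has degree at least $n-1$. Choose a nonzero
$\tilde h\in\widetilde W$. As $k$ is infinite, we can choose
$\tilde f\in\widetilde W$ that has no zero in common with $\tilde h$ in either
series. Then $\tilde f/\tilde h$ has degree at least $n-1$ on both curves.

Take representatives $f,h\in W$ and put $\varphi=f/h$. At both $x$ and $y$, the
function $\varphi$ has absolute value $1$ and its residue is transcendental over
$k$. So $x$ and $y$ are two extensions of the Gauss valuation of $K(\varphi)$,
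each of residue degree at least $n-1$. The fundamental inequality gives
$2(n-1)\leq\deg\varphi\leq d$, contradicting \eqref{eq:riemann}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $L\cong\mathcal O(D)$ with $D$ effective, and let $s_0,\dots,s_N$ be the
sections corresponding to the elements of $F$, with $s_0$ corresponding to $1$.
Propositions~\ref{prop:count} and~\ref{prop:injective} verify
\eqref{eq:faithful}.

For sharpness, choose a curve $\hat X$ of genus $g$ with a separable map
$\pi\colon\hat X\to\PP^1$ of degree $2$, and let $L=\pi^*\mathcal O(g)$. This
bundle has degree $2g$ and $h^0(L)=g+1$, so all of its sections are pulled back
from $\PP^1$. The cover $\pi$ splits over a small ball around an unbranched
point, so there are two distinct type-$2$ points with the same image under
$\pi$. No ratio of sections of $L$ separates them, and they lie in a common
skeleton.
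\end{proof}

\begin{thebibliography}{GRW16}

\bibitem[Ami13]{Ami13}
O.~Amini, \emph{Reduced divisors and embeddings of tropical curves},
Trans. Amer. Math. Soc. \textbf{365} (2013), 4851--4880.

\bibitem[AKS25]{AKS25}
O.~Amini, S.~Kawaguchi, and J.~Song, \emph{Tropical function fields, finite
generation, and faithful tropicalization}, \url{arXiv:2503.20611}.

\bibitem[BPR13]{BPR13}
M.~Baker, S.~Payne, and J.~Rabinoff, \emph{On the structure of non-Archimedean
analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem[BPR16]{BPR16}
M.~Baker, S.~Payne, and J.~Rabinoff, \emph{Nonarchimedean geometry,
tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3} (2016),
63--105; \url{arXiv:1104.0320}.

\bibitem[BR15]{BR15}
M.~Baker and J.~Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of
the skeleton, and lifting meromorphic functions from tropical to algebraic
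curves}, Int. Math. Res. Not. (2015), no.~16, 7436--7472.

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[CDI+25]{CDI}
C.-W.~Chang, M.~Dupraz, H.~Iriarte, D.~Jensen, D.~Karp, S.~Payne, and J.~Wang,
\emph{Tropical linear series and matroids}, \url{arXiv:2508.20062}.

\bibitem[DW92]{DW92}
A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93}
(1992), 214--250.

\bibitem[FJP]{FJP}
G.~Farkas, D.~Jensen, and S.~Payne, \emph{The Kodaira dimensions of
$\overline{\mathcal M}_{22}$ and $\overline{\mathcal M}_{23}$},
\url{arXiv:2005.00622}.

\bibitem[GRW16]{GRW16}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Skeletons and tropicalizations},
Adv. Math. \textbf{294} (2016), 150--215.

\bibitem[HMY12]{HMY12}
C.~Haase, G.~Musiker, and J.~Yu, \emph{Linear systems on tropical curves},
Math. Z. \textbf{270} (2012), 1111--1140.

\bibitem[KY21]{KY21}
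S.~Kawaguchi and K.~Yamaki, \emph{Effective faithful tropicalizations
associated to linear systems on curves}, Mem. Amer. Math. Soc. \textbf{270}
(2021), no.~1323; numbering as in \url{arXiv:1612.01098}.

\end{thebibliography}

\end{document}
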